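\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dt}{\mathsf{D}_{\textup{t}+}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PR}{\mathrm{Pr}^{\mathrm{L}}}
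\newcommand{\PK}{\mathrm{Pr}^{\kappa}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\LCoh}{LCoh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Categorified Koszul duality and nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the augmented $\EE_2$-algebras $A$ over a field for which the monoidal $\infty$-category $\LMod_A$ satisfies categorified Koszul biduality: this happens exactly when the linear dual of $A$ has finite Loewy length. No finiteness or connectivity is assumed and no completion is taken. In particular, the right completion in Iwanari's theorem for Artin algebras can be removed. In dimension less than $\aleph_\omega$ the condition is equivalent to the nilpotence of $A$, and we show by a commutative example that this bound is sharp. We also find the exact range of the completed biduality among connective algebras, prove that the Koszul dual of $\LMod_A$ always satisfies biduality, and show that for higher module categories biduality is equivalent to nilpotence.
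\end{abstract}

\maketitle

\section{Introduction}

Let $A\to k$ be an augmented associative algebra over a field $k$. The derived endomorphisms of the $A$-module $k$ form a second augmented algebra $\mathbb{D}_1(A)$. A basic problem of Koszul duality is to decide when $A$ can be reconstructed from it, that is, when $A\to\mathbb{D}_1(\mathbb{D}_1(A))$ is an equivalence.

\medskip

\noindent
{\it Biduality for monoidal $\infty$-categories.}
Iwanari \cite{I1} posed this problem one categorical level higher. To a $k$-linear presentably monoidal $\infty$-category $\AAA$ with a monoidal functor $\AAA\to\Mod_k$ he associates the Koszul dual and the biduality functor
\[
\D(\AAA)=\End_{\AAA}(\Mod_k),\qquad \delta_{\AAA}:\AAA\longrightarrow\D(\D(\AAA)).
\]
We call $\AAA$ \emph{reflexive} if $\delta_\AAA$ is an equivalence. His main theorem \cite[Theorem 1.1]{I1} concerns $\AAA=\LMod_A$ for an Artin $\EE_2$-algebra $A$. It asserts that $\delta_\AAA$ becomes an equivalence once the target is replaced by its right completion with respect to a natural $t$-structure. Whether the target is already right complete is left open in \cite[Section 4.2]{I1}.

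We remove both the completion and the Artin hypothesis. Say that an $A$-module has \emph{finite Loewy length} if it lies in the thick subcategory generated by the complexes of $k$-vector spaces, of any size, on which $A$ acts through $k$. Call $A$ \emph{nilpotent} if the module $A$ has finite Loewy length. The following is proved as Theorem~\ref{main}.

\begin{Theorem}
\label{intro1}
Let $A$ be any augmented $\EE_2$-algebra over $k$. Then $\LMod_A$ is reflexive if and only if the $A$-module $\omega_A=\Hom_k(A,k)$ has finite Loewy length. This holds whenever $A$ is nilpotent, and in particular whenever $A$ is Artin.
\end{Theorem}

Thus $\D(\D(\LMod_A))$ is right complete for Artin $A$. One would like to replace $\omega_A$ by $A$ and say simply that reflexivity means nilpotence. We determine exactly how far this is true (Proposition~\ref{small} and Theorem~\ref{example}). Write $\dim A=\dim_k\bigoplus_iH^i(A)$.

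\begin{Theorem}
\label{intro2}
If $\dim A<\aleph_\omega$, then $\LMod_A$ is reflexive if and only if $A$ is nilpotent. Over every field there is a connective augmented $\EE_\infty$-algebra $A$ with $\dim A=\aleph_\omega$ such that $\LMod_A$ is reflexive and $A$ is not nilpotent.
\end{Theorem}

The completed statement of \cite{I1} has a different range of validity. Let $\Dt$ be $\D$ followed by right completion (see Theorem~\ref{completed}).

\begin{Theorem}
\label{intro3}
Let $A$ be a connective augmented $\EE_2$-algebra. Then $\LMod_A\to\Dt(\Dt(\LMod_A))$ is an equivalence if and only if the kernel of $H^0(A)\to k$ is a nilpotent ideal.
\end{Theorem}

After one application of $\D$ no hypothesis is needed (Corollary~\ref{triple}).

\begin{Theorem}
\label{intro4}
For every augmented $\EE_2$-algebra $A$, the Koszul dual $\D(\LMod_A)$ is reflexive.
\end{Theorem}

Together with \cite[Theorem 1.2]{I1}, this shows that Ind-coherent sheaves on any pointed formal $\EE_2$-stack form a reflexive monoidal $\infty$-category.

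Finally, an $\EE_{n+1}$-algebra $A$ has a monoidal $\infty$-category $n\!\Mod_A$ of $n$-fold iterated modules, with $1\!\Mod_A=\LMod_A$. The conventions on size are fixed in Section~\ref{highersec}. For $n\ge2$ the exceptions in Theorem~\ref{intro2} disappear.

\begin{Theorem}
\label{intro5}
Let $n\ge1$ and let $A$ be an augmented $\EE_{n+1}$-algebra.
\begin{enumerate}
\item The module $n\!\Mod_k$ induces an equivalence between left $n\!\Mod_A$-modules and right $\D(n\!\Mod_A)$-modules if and only if $A$ is nilpotent.
\item If $n\ge2$, then $n\!\Mod_A$ is reflexive if and only if $A$ is nilpotent.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not treat the completed biduality for nonconnective algebras. For general monoidal $\infty$-categories we characterize reflexivity only when the augmentation has a linear adjoint (Theorem~\ref{formal}).
\end{Remark}

Our starting point is that $\D(\D(\LMod_A))$ is the $\infty$-category of descent data for $A\to k$. The model for this is the duality between sheaves on a group and its representations in Gaitsgory's work on $1$-affineness \cite{Ga}. For commutative $A$, nilpotence is Mathew's descendability of $A\to k$ \cite{Ma}. That descent already follows from nilpotence up to phantom maps is due to Burklund; see Mao and Mondal \cite[Theorem 5.30]{MM}, who also prove descent of bounded below modules for connective $\EE_\infty$-rings under a hypothesis on $\pi_0$ \cite[Theorem 5.35]{MM}. We include proofs of the forms of these results that we need. The idea of testing nilpotence on the dual module comes from F\'elix, Halperin and Lemaire \cite{FHL}.

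The cardinal $\aleph_\omega$ enters descent theory in \cite[Section 3]{Ma}, whose argument we follow in Proposition~\ref{small}. Aoki \cite{A1} and Zelich \cite{Z} constructed faithfully flat maps which are not descendable. Their examples do not give Theorem~\ref{intro2}, since a faithfully flat augmentation is an isomorphism, but our construction ends in the same kind of infinite combinatorics.

For symmetric monoidal $\infty$-categories, the relation between descendability and descent of module categories is due to Mathew \cite{Ma}, with a converse in \cite[Proposition 5.20]{A3}. The proof of Theorem~\ref{intro5} builds on this. Other forms of higher Koszul duality are proved in \cite{PPS} for chains on iterated loop spaces, and in \cite{I2} for almost Artin algebras and higher categories with complete $t$-structures. Theorem~\ref{intro5} uses no $t$-structures and does not subsume those results.

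\vspace{3mm}

Section~\ref{Pre} collects definitions and elementary facts. Section~\ref{comodsec} computes the bidual and proves Theorem~\ref{intro4}. Theorems~\ref{intro1} and~\ref{intro3} and the first half of Theorem~\ref{intro2} are made precise in Section~\ref{statesec} and proved in Section~\ref{proofsec}. Section~\ref{exsec} constructs the example, and Section~\ref{highersec} treats higher module categories.

\section{Preliminaries}
\label{Pre}

\subsection{}
{\it Notation and Terminology.}
We follow \cite{HA}. For $\KKK\in\CAlg(\PR)$ we put $\PR_\KKK=\Mod_\KKK(\PR)$. We write $\pi_jM=H^{-j}(M)$, and $\CCC^{\le0}$ is the connective part of a $t$-structure. Tensor products are derived. We use four standard facts.

\begin{itemize}
\item A left adjoint $F$ between presentable $\infty$-categories is comonadic if and only if it is conservative and preserves totalizations of $F$-split cosimplicial objects. The dual statement holds for monadic functors \cite[4.7.3.5]{HA}.

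\item Let $F=F'U$, where $F$ and $F'$ are comonadic with right adjoints $G$ and $G'$. If the canonical map $UG\to G'$ is an equivalence, then so is $U$. Again the dual statement holds \cite[4.7.3.16]{HA}. We call this the \emph{comparison theorem}.

\item A tower in a stable $\infty$-category is \emph{pro-constant} if it is constant as a pro-object. Such towers form a thick subcategory and are preserved, together with their limits, by exact functors. The $\Tot$-tower of a split cosimplicial object is pro-constant \cite[Section 3]{Ma}.

\item A map $X\to Y$ of modules is \emph{phantom} if its composite with every map from a perfect module to $X$ is null. Equivalently, $X$ is a filtered colimit of modules on each of which the map is null. Hence colimit-preserving functors between module categories preserve phantom maps.
\end{itemize}

\subsection{Koszul duals}
Let $\AAA\in\Alg_1(\PR_\KKK)$ have an augmentation $F:\AAA\to\KKK$, so that $\KKK$ is a left $\AAA$-module. The algebra $\D(\AAA)=\End_\AAA(\KKK)$ is augmented by the forgetful functor to $\End_\KKK(\KKK)=\KKK$. The actions of $\AAA$ and $\D(\AAA)$ on $\KKK$ commute, which gives the map of augmented algebras $\delta_\AAA:\AAA\to\D(\D(\AAA))$. For $\KKK=\Mod_k$ these are the definitions of \cite[Section 2.2]{I1}.

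A left or right adjoint of $F$ is \emph{linear} if it preserves colimits and its canonical (op)lax compatibility with the left $\AAA$-action is invertible. It is then an adjoint in the $2$-category of left $\AAA$-modules.

\begin{Lemma}
\label{linear}
Let $A$ be an augmented $\EE_2$-algebra in $\KKK$, let $\AAA=\LMod_A(\KKK)$, and let $F=\uni\otimes_A(-)$. A colimit-preserving $\KKK$-linear adjoint of $F$ is linear for both the left and the right action of $\AAA$. In particular, the restriction functor $G:\KKK\to\AAA$ satisfies
\begin{equation}
\label{proj}
X\otimes G(V)\simeq G(FX\otimes V)\simeq G(V)\otimes X.
\end{equation}
\end{Lemma}

\Proof
The objects $X\in\AAA$ whose action commutes with the adjoint are closed under colimits. They include the image of the unit functor $\KKK\to\AAA$, which consists of the free modules.
\QED

\subsection{Nilpotent algebras}
\label{nilsec}
Let $A$ be an augmented $\EE_2$-algebra over $k$, with $F$ and $G$ as in Lemma~\ref{linear}. We write $\otimes$ for the monoidal product of $\LMod_A$. Let $\iota:I\to A$ be the fiber of $A\to k$, and put
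\[
I^n=I^{\otimes n},\qquad \iota_n=\iota^{\otimes n}:I^n\to A.
\]
By (\ref{proj}), $M\otimes\iota$ is the fiber of the unit $M\to GFM$.

\begin{Definition}
A module has \emph{finite Loewy length} if it lies in the thick subcategory generated by the modules $G(V)$ with $V\in\Mod_k$. The algebra $A$ is \emph{nilpotent} if the module $A$ has finite Loewy length.
\end{Definition}

\begin{Example}
\label{bounded}
The trivial square zero extension $k\oplus V$ is nilpotent for every complex $V$. If $A$ is connective and $\pi_0I$ is a nilpotent ideal of $\pi_0A$, then every bounded module has finite Loewy length: use its Postnikov filtration, and filter each homotopy group by the powers of $\pi_0I$. In particular Artin algebras, that is, connective augmented algebras with $\dim A<\infty$ and $\pi_0A$ local, are nilpotent.
\end{Example}

\begin{Lemma}
\label{loewy}
\begin{enumerate}
\item A module $M$ has finite Loewy length if and only if $M\otimes\iota_n$ is null for some $n$. The module $M\otimes\cofib(\iota_n)$ always has finite Loewy length.
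\item Let $N$ have finite Loewy length. If $FX=0$, then $X\otimes N=0$. If $(T_m)$ is a tower such that $(FT_m)$ is pro-constant, then $(T_m\otimes N)$ is pro-constant.
\end{enumerate}
\end{Lemma}

\Proof
The module $M\otimes\cofib(\iota_n)$ is an iterated extension of the modules $GF(M\otimes I^j)$ for $j<n$. If $M\otimes\iota_n$ is null, then $M$ is a retract of it. Conversely, $G(V)\otimes\iota$ is null because $G(V)\to GFG(V)$ has a retraction. If $M'\to M\to M''$ is a cofiber sequence and $M'\otimes\iota_a$ and $M''\otimes\iota_b$ are null, then $M\otimes\iota_b\otimes I^a$ lifts to $M'\otimes I^a$, so $M\otimes\iota_{a+b}$ is null. This proves (1). In (2) it is enough to take $N=G(V)$, where (\ref{proj}) applies.
\QED

\begin{Lemma}
\label{omega}
For each $n$ the following are equivalent: \textup{(i)} $\iota_n$ is phantom; \textup{(ii)} $\pi_0(M\otimes\iota_n)=0$ for every module $M$; \textup{(iii)} $\omega_A\otimes\iota_n$ is null.
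\end{Lemma}

\Proof
The functor $M\otimes(-)$ preserves phantom maps, so (i) implies (ii). A perfect module $P$ has a dual $P^\vee$ with $\pi_0\Map(P,X)=\pi_0(P^\vee\otimes X)$, so (ii) implies (i). Since $\pi_0\Map(X,\omega_A)=\Hom_k(\pi_0X,k)$, a map to $\omega_A$ is null as soon as it is zero on $\pi_0$. Thus (ii) implies (iii). If (iii) holds, then every $g:M\to\omega_A$ satisfies $g\circ(M\otimes\iota_n)=(\omega_A\otimes\iota_n)\circ(g\otimes I^n)=0$. Such maps $g$ separate the elements of $\pi_0M$, which gives (ii).
\QED

\section{The comodules as Koszul bidual}
\label{comodsec}

Let $F:\AAA\to\KKK$ be an augmented algebra in $\PR_\KKK$.

\begin{Lemma}
\label{alwayscomonadic}
The augmentation $\D(\AAA)\to\KKK$ is comonadic.
\end{Lemma}

\Proof
The bar resolution of $\KKK$ gives $\D(\AAA)\simeq\Tot\Fun_\KKK(\AAA^{\otimes\bullet},\KKK)$, and the augmentation is the projection to the zeroth term. Every other projection factors through this one, so it is conservative. For the same reason, a cosimplicial object which splits in the zeroth term splits in every term. Its termwise limits are then preserved by all transition functors, so they define a limit in $\D(\AAA)$ which the projections preserve.
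\QED

\begin{Theorem}
\label{formal}
\begin{enumerate}
\item Suppose that $F$ has a linear right adjoint $G$. Then $\delta_\AAA$ is identified with the canonical functor from $\AAA$ to the comodules over the comonad $FG$. In particular, $\AAA$ is reflexive if and only if $F$ is comonadic.
\item Suppose that $F$ has a linear left adjoint. Then $\AAA$ is reflexive if and only if $F$ is conservative.
\item In the situation of \textup{(1)}, $\D(\AAA)$ is reflexive. It is equivalent over $\KKK$ to the $\infty$-category of modules over an algebra with underlying object $FG(\uni)$.
\end{enumerate}
\end{Theorem}

\Proof
Put $\BBB=\D(\AAA)$. For a left $\AAA$-module $\MMM$ let $\MMM^*=\Fun_\AAA(\MMM,\KKK)$, which is a left $\BBB$-module, and let $\MMM^{**}=\Fun_\BBB(\MMM^*,\KKK)$. Then $\AAA^*=\KKK$ and $\KKK^*=\BBB$, and $F^*$ is the augmentation of $\BBB$. Likewise $F^{**}$ is the augmentation of $\AAA^{**}=\D(\BBB)$.

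The assignment $\MMM\mapsto\MMM^*$ is a $2$-functor which reverses $1$-morphisms and preserves the direction of $2$-morphisms. It takes an adjunction $L\dashv L'$ of $\AAA$-modules to an adjunction $L'^*\dashv L^*$ of $\BBB$-modules, and then $L^{**}\dashv L'^{**}$. Evaluation $\MMM\to\MMM^{**}$ is a transformation of $2$-functors. It therefore commutes with both functors of such an adjunction, compatibly with the unit and the counit. For $\MMM=\AAA$ it is $\delta_\AAA$, and for $\MMM=\KKK$ it is the identity of $\KKK=\Fun_\BBB(\BBB,\KKK)$.

In case (1) we obtain $F^{**}\dashv G^{**}$, and the canonical map $\delta_\AAA G\to G^{**}$ is an equivalence. So $\delta_\AAA$ induces an equivalence of comonads $FG\simeq F^{**}G^{**}$. Since $F^{**}$ is comonadic by Lemma~\ref{alwayscomonadic}, (1) follows.

In case (2), let $L$ be the left adjoint. Then $L^{**}\dashv F^{**}$, and the canonical map $L^{**}\to\delta_\AAA L$ is an equivalence. The functor $F^{**}$ is conservative and preserves colimits, so it is monadic. If $F$ is conservative, it is monadic for the same reason, and the comparison theorem shows that $\delta_\AAA$ is an equivalence. The converse follows from $F=F^{**}\delta_\AAA$.

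For (3), the conservative functor $F^*$ has the $\BBB$-linear left adjoint $G^*$, so (2) applies to $\BBB$. Moreover $F^*$ is monadic, and the $\KKK$-linear monad $F^*G^*=(GF)^*$ is tensoring with $FG(\uni)$.
\QED

\begin{Corollary}
\label{triple}
For every augmented $\EE_2$-algebra $A$ over $k$, $\D(\LMod_A)$ is reflexive. For every pointed formal $\EE_2$-stack $\mathfrak{X}$, the monoidal $\infty$-category
\[
\mathcal{O}^{!,\textup{cat}}_{\mathfrak{X}}=\lim_{\operatorname{Spec}A\to\mathfrak{X}}\Ind(\LCoh(A))
\]
of \cite[Section 6]{I1}, where $A$ runs over Artin $\EE_2$-algebras, is reflexive.
\end{Corollary}

\Proof
The first assertion follows from Lemma~\ref{linear} and Theorem~\ref{formal} (3). For an augmented $\AAA$ let $e(\AAA)$ be the $\EE_2$-algebra of endomorphisms of the unit of $\D(\AAA)$. The canonical functor $\LMod_{e(\AAA)}\to\D(\AAA)$ gives a natural map $\AAA\to\D(\LMod_{e(\AAA)})$. By \cite[Theorem 1.2]{I1} it is an equivalence for $\AAA=\Ind(\LCoh(A))$ with $A$ Artin. Now $\LMod_{(-)}$ preserves colimits of $\EE_2$-algebras and $\D$ takes colimits to limits, by the adjunctions recalled in \cite[Sections 2.2 and 3]{I1}. Hence the displayed limit is the Koszul dual of the module category of $\colim e(\Ind(\LCoh(A)))$.
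\QED

\section{Nilpotence, $t$-structures and duality results}
\label{statesec}

We use the notation of Section~\ref{nilsec} and write $\delta=\delta_{\LMod_A}$.

\begin{Theorem}
\label{main}
For an augmented $\EE_2$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item $\delta$ is an equivalence.
\item $\delta$ is fully faithful.
\item $\iota_n$ is phantom for some $n$.
\item $\omega_A$ has finite Loewy length.
\end{enumerate}
\end{Theorem}

By Lemma~\ref{loewy}, $A$ is nilpotent if and only if some $\iota_n$ is null. Nilpotent algebras therefore satisfy (3). Below $\aleph_\omega$ the converse holds.

\begin{Proposition}
\label{small}
Let $d\ge0$ be an integer. If $\dim A\le\aleph_d$ and $\iota_n$ is phantom, then $\iota_{n(d+2)}$ is null.
\end{Proposition}

\begin{Remark}
\label{products}
The image of $\pi_*(\iota_n)$ contains all products of $n$ elements of $\pi_*I$. So reflexivity forces the augmentation ideal of $\pi_*A$ to be nilpotent. Consequently, if $A$ is connective and $\pi_*A$ is a finitely generated $k$-algebra, then $\LMod_A$ is reflexive if and only if $A$ is Artin.
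\end{Remark}

We recall the $t$-structures of \cite[Section 4]{I1}. An object of a Koszul dual is connective if its image under the augmentation is connective. The right completion $\widehat{R}(\CCC)$ is the stabilization of $\CCC^{\le0}$, and its connective part is again $\CCC^{\le0}$. One puts $\Dt=\widehat{R}\circ\D$.

Let $A$ be connective. By Theorem~\ref{formal} (3), $\D(\LMod_A)$ is the module category of an algebra with underlying complex $k\otimes_Ak$. This algebra is connective, so $\D(\LMod_A)$ is right complete. Since $\LMod_A$ is also right complete, the restriction $\delta^{\le0}$ of $\delta$ to connective parts stabilizes to a monoidal functor
\[
\delta_+:\LMod_A\longrightarrow\widehat{R}(\D(\D(\LMod_A)))=\Dt(\Dt(\LMod_A)).
\]

\begin{Theorem}
\label{completed}
For a connective augmented $\EE_2$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item $\delta_+$ is an equivalence.
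\item $\delta_+$ is fully faithful.
\item $\pi_0I$ is a nilpotent ideal of $\pi_0A$.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $A=k[x]$ with $x$ of cohomological degree $-2$. Then $\delta_+$ is an equivalence and $\delta$ is not. Hence $\D(\D(\LMod_A))$ is not right complete for this algebra.
\end{Example}

\section{Proofs of the duality results}
\label{proofsec}

Let $F':\D(\D(\LMod_A))\to\Mod_k$ be the augmentation and $G'$ its right adjoint. Let $\rho$ be the right adjoint of $\delta$, so that $\rho G'=G$. Every object $Y$ of the bidual is the totalization of $(G'F')^{\bullet+1}Y$. By Theorem~\ref{formal} (1),
\begin{equation}
\label{rho}
\rho Y\simeq\Tot X^\bullet,\qquad X^\bullet=G(FG)^\bullet F'Y.
\end{equation}
The cosimplicial object $FX^\bullet$ is split with limit $F'Y$, and $F'$ takes the counit $\delta\rho Y\to Y$ to the map $F\Tot X^\bullet\to\Tot FX^\bullet$.

For $Y=\delta M$ we get the cobar construction $(GF)^{\bullet+1}M$. Its $\Tot$-tower is $(M\otimes\cofib(\iota_{m+1}))_m$, by the usual comparison with the Adams tower (see \cite[Proposition 2.14]{MNN}; the symmetry of the tensor product plays no role). Thus
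\begin{equation}
\label{adams}
\fib(M\to\rho\delta M)\simeq\lim_nM\otimes I^n.
\end{equation}

The next lemma is a form of Emmanouil's direct sum argument for the Mittag-Leffler condition \cite{Em}.

\begin{Lemma}
\label{uniform}
Let $M=\bigoplus_{j\ge0}M_j$ and suppose that $M\to\rho\delta M$ is an equivalence. Then $\pi_0(M_j\otimes\iota_j)=0$ for all but finitely many $j$.
\end{Lemma}

\Proof
Let $d$ denote the transition maps of the tower $\pi_0(M\otimes I^n)$. By (\ref{adams}), the map $1-d$ is bijective on $\prod_n\pi_0(M\otimes I^n)$. The same holds for each retract $M_j$. Choose any elements $t_j\in\pi_0(M_j\otimes I^j)$ and put $u=(1-d)^{-1}(t_0,t_1,\ldots)$. By the injectivity of $1-d$ for $M_j$, the $M_j$-component of $u$ is
\[
(d^jt_j,\ldots,dt_j,t_j,0,0,\ldots).
\]
The entry $u_0\in\bigoplus_j\pi_0M_j$ has finitely many nonzero components, so $d^jt_j=0$ for almost all $j$. The lemma follows because the $t_j$ were arbitrary.
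\QED

{\it Proof of Theorem~\ref{main}.}
Conditions (3) and (4) are equivalent by Lemmas~\ref{loewy} and~\ref{omega}, and (1) implies (2). If (3) fails, Lemma~\ref{omega} gives modules $M_j$ with $\pi_0(M_j\otimes\iota_j)\ne0$ for every $j$. Then (2) fails by Lemma~\ref{uniform}.

Assume (3). By Theorem~\ref{formal} it remains to show that $F$ is comonadic. This is a case of \cite[Theorem 5.30]{MM}, and we give a direct proof. Put $C=\cofib(\iota_n)$ and $C'=I^n[1]\otimes C$. Both have finite Loewy length. For every $X$ the map $\pi_*X\to\pi_*(X\otimes C)$ is injective. Applying this also to $X\otimes I^n[1]$, we get a natural exact sequence
\begin{equation}
\label{kernel}
0\to\pi_*X\to\pi_*(X\otimes C)\to\pi_*(X\otimes C').
\end{equation}
By Lemma~\ref{loewy} (2), $F$ is conservative.

Let $(T_m)$ be the $\Tot$-tower of an $F$-split cosimplicial object. By Lemma~\ref{loewy} (2), the towers $(T_m\otimes C)$ and $(T_m\otimes C')$ are pro-constant. Let $L$ and $L'$ be their limits. For any module $Q$, (\ref{kernel}) shows that the tower $\pi_j(Q\otimes T_m)$ is pro-isomorphic to the constant tower with value
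\[
\ker\bigl(\pi_j(Q\otimes L)\to\pi_j(Q\otimes L')\bigr).
\]
By the Milnor sequence, this kernel is $\pi_j\lim_m(Q\otimes T_m)$. The exact functor $Q\mapsto\lim_m(Q\otimes T_m)$ therefore preserves direct sums. So the map $Q\otimes\lim T_m\to\lim(Q\otimes T_m)$, which is an equivalence for $Q=A$, is one for all $Q$. Take $Q=G(k)$. Since $G$ is conservative and preserves limits, (\ref{proj}) gives $F\lim T_m\simeq\lim FT_m$.
\QED

{\it Proof of Proposition~\ref{small}.}
For a module $X$ let $h_X=\pi_0\Map(-,X)$, viewed as an additive presheaf on the homotopy category of perfect modules. We recall the following fact (cf.\ \cite{Ch}): if $h_X$ has projective dimension at most $r$, then any composite of $r+1$ phantom maps starting at $X$ is null.

To see this, choose a map $P\to X$ from a sum of perfect modules such that $h_P\to h_X$ is surjective. If $r=0$, a splitting gives an idempotent of $h_P$. It comes from an idempotent of $P$ in the homotopy category, whose image is equivalent to $X$. So $X$ is a retract of $P$, and phantom maps out of $X$ vanish. If $r>0$, let $X'=\cofib(P\to X)$. Then $h_{X'}$ has projective dimension at most $r-1$, and every phantom map out of $X$ factors through $X'$. We conclude by induction.

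Now take $X=I^{n(d+2)}$. The bar construction gives $\dim_k\pi_*X\le\aleph_d$, so $X$ has a semifree model with at most $\aleph_d$ generators. Thus $X$ is the colimit of perfect modules $P_\sigma$ over a directed set of cardinality at most $\aleph_d$. By Goblot's theorem \cite{Go}, $\lim^s$ over such a set vanishes for $s\ge d+2$. Since $\Ext^s(h_X,N)=\lim^s_\sigma N(P_\sigma)$ for every presheaf $N$, the projective dimension of $h_X$ is at most $d+1$. Finally, $\iota_{n(d+2)}$ is the composite of the $d+2$ phantom maps $I^{ni}\otimes\iota_n$.
\QED

{\it Proof of Theorem~\ref{completed}.}
Clearly (1) implies (2). Assume (2), so that $\delta^{\le0}$ is fully faithful. For connective $M$ and $j\ge0$, the map $\Map(A,M[j])\to\Map(A,\rho\delta M[j])$ is then an equivalence. Hence $M\simeq\rho\delta M$. Lemma~\ref{uniform} with $M_j=A$ gives $\pi_0(\iota_n)=0$ for some $n$, and (3) follows as in Remark~\ref{products}.

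Assume (3). We show that $\delta^{\le0}$ is an equivalence. Let $Y$ be connective and let $T_m=\Tot_mX^\bullet$, with $X^\bullet$ as in (\ref{rho}). The codegeneracies of $X^\bullet$ are induced by the counit $FG\to\id$. Therefore
\[
\fib(T_m\to T_{m-1})\simeq G(\overline{H}^{\otimes m}\otimes_kF'Y)[-m],\qquad\overline{H}=\fib(k\otimes_Ak\to k).
\]
Since $\pi_j\overline{H}=0$ for $j\le0$, every $T_m$ is connective. It follows that $\pi_jT_m=\pi_j(T_m\otimes\tau^{\ge-j}A)$. The module $\tau^{\ge-j}A$ has finite Loewy length by Example~\ref{bounded}, so the tower $(\pi_jT_m)_m$ is pro-constant by Lemma~\ref{loewy} (2).

Consequently $\rho Y=\lim T_m$ is connective, and the modules $C_m=\cofib(\rho Y\to T_m)$ are connective with pro-zero homotopy groups. For each $j$ the tower $(\tau^{\ge-j}C_m)_m$ is a finite extension of pro-zero towers, so it is pro-zero. As $\pi_jFC_m=\pi_jF\tau^{\ge-j}C_m$, we obtain $\lim FC_m=0$. Thus $F\rho Y\simeq\lim FT_m$, and the counit $\delta\rho Y\to Y$ is an equivalence.

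Let $M$ be connective. By the triangle identity, the cofiber $N$ of $M\to\rho\delta M$ satisfies $FN=0$. It is connective, so $\pi_jN=\pi_j(N\otimes\tau^{\ge-j}A)$, which vanishes by Lemma~\ref{loewy} (2). Hence the unit is an equivalence as well.
\QED

\section{Reflexivity without nilpotence}
\label{exsec}

\begin{Theorem}
\label{example}
Over every field $k$ there is a connective augmented $\EE_\infty$-algebra $A$ with $\dim A=\aleph_\omega$ for which $\iota_7$ is phantom and no $\iota_N$ is null.
\end{Theorem}

We first construct a module over a large polynomial ring. Its Loewy length is infinite, but is uniformly bounded with respect to each finite set of variables. We then turn it into an algebra.

\subsection{}
Let $\Lambda$ be a set of cardinality $\aleph_\omega$ and let $S=k[x_\lambda:\lambda\in\Lambda]$. Let $\epsilon:\mm\to S$ be the ideal generated by all the variables. For a finite set $\alpha\subset\Lambda$ let $\mm_\alpha=(x_\lambda:\lambda\in\alpha)$. Unadorned tensor products of $S$-modules are over $S$, and we write $\epsilon_X=\epsilon\otimes X:\mm\otimes X\to X$.

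\begin{Construction}
Let $P_\alpha=\mm_\alpha\otimes\mm_\alpha$ and let $\mu_\alpha:P_\alpha\to\mm$ be the multiplication. Let $\phi:\mm\to W$ be the cofiber of $\bigoplus_\alpha P_\alpha\to\mm$. Put
\[
Z=\bigoplus_{r\ge0}W^{\otimes r},\qquad f:\mm\otimes Z\xrightarrow{\phi\otimes Z}W\otimes Z\subset Z,\qquad M=\cofib(\epsilon_Z-f).
\]
\end{Construction}

\begin{Lemma}
\label{local}
For every finite $\alpha$ the map $\mm_\alpha^{\otimes6}\otimes M\to M$ is null.
\end{Lemma}

\Proof
We compute in the homotopy category. Write $P=P_\alpha$, $\mu=\mu_\alpha$ and $p_X=(\epsilon\mu)\otimes X:P\otimes X\to X$. With $M'=M[-1]$ we have a triangle
\[
M'\xrightarrow{\ \partial\ }\mm\otimes Z\xrightarrow{\epsilon_Z-f}Z\xrightarrow{\ q\ }M.
\]
By construction $f\circ(\mu\otimes Z)=0$. Since $q\epsilon_Z=qf$, this gives $qp_Z=0$.

Put $w=\epsilon_Z\partial=f\partial$. The maps $\epsilon\otimes\mm$ and $\mm\otimes\epsilon$ from $\mm\otimes\mm$ to $\mm$ agree on $\pi_0$. Their source is connective and their target is discrete, so they are homotopic. Hence $p_\mm=\mu\otimes\epsilon$, and
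\[
\partial p_{M'}=p_{\mm\otimes Z}\circ(P\otimes\partial)=(\mu\otimes Z)\circ(P\otimes w).
\]
Composing with $f$ gives $wp_{M'}=0$. Using the displayed formula again, we find
\[
\partial p_{M'}\circ(P\otimes p_{M'})=(\mu\otimes Z)\circ(P\otimes wp_{M'})=0.
\]
So the map $P^{\otimes2}\otimes M\to M$ has the form $qg$ for some $g:P^{\otimes2}\otimes M\to Z$. Then the map $P^{\otimes3}\otimes M\to M$ is $p_M\circ(P\otimes qg)=qp_Z\circ(P\otimes g)=0$.
\QED

To show that $M$ has infinite Loewy length we use a quotient of $S$. Fix $N\ge1$ and disjoint sets $\Lambda_0,\ldots,\Lambda_N\subset\Lambda$ with $|\Lambda_i|=\aleph_i$. Let $B_i$ be the ring of functions $\Lambda_i\to k$ which are constant outside a finite set, and let $\fa_i$ be its ideal of finitely supported functions. Put $B=B_0\otimes_k\cdots\otimes_kB_N$. Define $S\to B$ by sending $x_\lambda$ to the characteristic function $1_\lambda\in B_i$ if $\lambda\in\Lambda_i$, and the other variables to zero. Put $\fa=\mm B$, so that $B/\fa=k$. The ring $B$ is a filtered union of finite products of copies of $k$, so all $B$-modules are flat.

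The following computation is classical in substance. Its last step is one half of the Kuratowski--Sierpi\'nski characterization of the alephs \cite{Ku}; compare \cite{A1,Z}.

\begin{Lemma}
\label{pd}
The $B$-module $\fa$ has projective dimension at least $N$.
\end{Lemma}

\Proof
Each $\fa_i=\bigoplus_\lambda B_i1_\lambda$ is projective. So the tensor product over $k$ of the complexes $[\fa_i\to B_i]$ is a projective resolution $C_\bullet$ of $k$ of length $N+1$. If the lemma fails, then $k$ has projective dimension at most $N$, and $C_{N+1}\to C_N$ has a retraction.

View $B$ as a ring of functions on $\Pi=\prod_i\Lambda_i$. Then $C_{N+1}$ is the ideal of finitely supported functions, and $C_N=\bigoplus_iJ_i$ is a direct sum of ideals. The ideal $J_i$ contains the characteristic function of every line in the $i$-th coordinate direction. The retraction gives $B$-linear maps $h_i:J_i\to C_{N+1}$ with $\sum_ih_i=\id$ on $C_{N+1}$. Let $\ell_i(t)$ be the line through $t\in\Pi$ in direction $i$. Then
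\[
1_t=\sum_ih_i(1_t1_{\ell_i(t)})=\sum_i1_t\,h_i(1_{\ell_i(t)}).
\]
Hence the sets $X_i=\{t:h_i(1_{\ell_i(t)})(t)\ne0\}$ cover $\Pi$, and $X_i$ meets each line in direction $i$ in a finite set.

No such covering exists. For $N=0$ this holds because $\Lambda_0$ is infinite. For $N>0$ we have $|X_N|\le\aleph_{N-1}$, so $X_N$ misses a slice $\Lambda_0\times\cdots\times\Lambda_{N-1}\times\{\lambda\}$, and we apply induction to that slice.
\QED

\begin{Lemma}
\label{global}
For every $N\ge1$ the map $\mm^{\otimes N}\otimes M\to M$ is not null.
\end{Lemma}

\Proof
Suppose that it is null. By naturality, so is the composite $\mm^{\otimes N}\to S\subset Z\to M$.

Give each variable weight one. Define the \emph{height} of a homogeneous element of a complex of graded modules to be its weight minus its homological degree. The Koszul resolutions of $\mm$ and $\mm_\alpha$ are free on generators of height $1$. Hence $P_\alpha$ has a free model with generators of height $2$, and the mapping cone $W$ has one with generators of height $1$. We use these models and homogeneous chain maps throughout.

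The weight zero component of a null-homotopy of a homogeneous chain map is again a null-homotopy. So $\mm^{\otimes N}\to Z$ lifts along $\epsilon_Z-f$, up to homotopy, to a weight-preserving chain map into $\mm\otimes Z$. Its components $g_r:\mm^{\otimes N}\to\mm\otimes W^{\otimes r}$ satisfy
\begin{equation}
\label{recursion}
\epsilon g_0\simeq\epsilon^{\otimes N},\qquad \epsilon_{W^{\otimes r}}\,g_r\simeq(\phi\otimes W^{\otimes(r-1)})\,g_{r-1}\quad(r\ge1).
\end{equation}
The generators of $\mm^{\otimes N}$ have height $N$, whereas $\mm\otimes W^{\otimes N}$ is concentrated in heights at least $N+1$. Therefore $g_N=0$.

Consider the functor $\Phi=\fa\otimes_S(-)$ to $B$-modules. It preserves binary tensor products because $\fa\otimes_B\fa=\fa$. The ideal $\mm_\alpha B$ is generated by an idempotent $e_\alpha$, and $\fa=\bigcup_\alpha e_\alpha B$. A lift of $e_\alpha$ to $\mm$ acts as the identity on $e_\alpha B$ and as zero on $k$. So $\Phi(k)=0$, and $\Phi(\epsilon)$ is invertible. Put $\theta=\Phi(\phi)\Phi(\epsilon)^{-1}:\fa\to\Phi(W)$. By (\ref{recursion}) and induction,
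\[
\Phi(\epsilon_{W^{\otimes r}}\,g_r)\circ\Phi(\epsilon^{\otimes N})^{-1}=\theta^{\otimes r}.
\]
Thus $\theta^{\otimes N}=0$.

In the rest of the proof tensor products are over $B$. Let $Q=\bigoplus_\alpha e_\alpha B$, and let $\eta:\fa\to K[1]$ be the class of the exact sequence $0\to K\to Q\to\fa\to0$. Each map $\Phi(P_\alpha)\to\fa$ has connective source, so it factors through its image on $\pi_0$, which is $e_\alpha B$. Since $\eta$ vanishes on $e_\alpha B$, it factors through $\theta$. Hence $\eta^{\otimes N}=0$.

The sequence $0\to e_\alpha K\to e_\alpha Q\to e_\alpha B\to0$ splits, so $e_\alpha K$ is projective. Therefore every $Q\otimes K^{\otimes r}$ is projective. Also $\fa\otimes K=K$. Up to sign, $\eta^{\otimes N}$ is thus the class of the exact sequence
\[
0\to K^{\otimes N}\to Q\otimes K^{\otimes(N-1)}\to\cdots\to Q\otimes K\to Q\to\fa\to0,
\]
whose middle terms are projective. Its vanishing means that the first map splits. Then $\fa$ has projective dimension at most $N-1$, contrary to Lemma~\ref{pd}.
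\QED

\subsection{}
{\it Proof of Theorem~\ref{example}.}
For finite $\alpha$, let $E_\alpha$ be the limit of the commutative $S$-algebras $(S/\mm_\alpha)^{\otimes T}$ over the nonempty subsets $T\subset\{1,\ldots,6\}$. The fiber of $S\to E_\alpha$ is the total fiber of this cube, namely $\mm_\alpha^{\otimes6}\to S$. In particular $E_\alpha$ is connective. Let $E=\bigotimes_\alpha E_\alpha$ be the coproduct of these algebras, and put
\[
A=E\times_{E\otimes_Sk}k,\qquad J=\fib(E\to E\otimes_Sk)=\mm\otimes_SE.
\]
Then $A$ is an augmented $\EE_\infty$-algebra, and there are maps $S\to A\to E$, the first of which respects the augmentations. The augmentation ideal $I$ of $A$ is the restriction of the $E$-module $J$. So $A$ is connective and $\dim A\le\aleph_\omega$.

We show that $\iota_7$ is phantom. The map $J^{\otimes_E6}=\mm^{\otimes6}\otimes_SE\to E$ is null on each $\mm_\alpha^{\otimes6}\otimes_SE$, because $S\to E$ factors through $E_\alpha$. It is therefore a phantom map of $E$-modules. The map $I\otimes_AE\to E$ factors through $J$, so $\iota_6\otimes_AE$ is phantom too. Apply the colimit-preserving functor $(-)\otimes_EJ:\Mod_E\to\Mod_A$. We find that $\iota_6\otimes_AI:I^7\to I$ is phantom, and hence so is $\iota_7$.

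We show that no $\iota_N$ is null. By Lemma~\ref{local}, each map $M\to E_\alpha\otimes M$ has a retraction. After well-ordering the finite subsets of $\Lambda$, we can write $M\to E\otimes M$ as a transfinite composition of maps obtained from these by tensoring with a module. Each of them has a retraction, so by transfinite induction $M\to E\otimes M$ has one.

Suppose that $\iota_N$ is null. Since $\mm\otimes_SA\to A$ factors through $I$, the map $\mm^{\otimes N}\to S\to A\to E$ is null. Tensoring with $M$ and using the retraction, we see that $\mm^{\otimes N}\otimes M\to M$ is null. This contradicts Lemma~\ref{global}.

Finally, $\dim A=\aleph_\omega$ by Proposition~\ref{small}.
\QED

\section{Higher module categories}
\label{highersec}

Fix $n\ge1$, an augmented $\EE_{n+1}$-algebra $A$, and any uncountable regular cardinal $\kappa>\dim A$. We use Aoki's $\kappa$-compactly generated form \cite{A2} of Stefanich's presentable higher categories \cite{St}.

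Let $\PK\subset\PR$ consist of the $\kappa$-compactly generated $\infty$-categories and the functors which preserve colimits and $\kappa$-compact objects. The functor $\Ind_\kappa$ identifies it with the symmetric monoidal $\infty$-category of small $\infty$-categories with $\kappa$-small colimits. It is an object of $\CAlg(\PK)$. Its inclusion into $\PR$ is symmetric monoidal and preserves colimits and countable limits. See \cite[Sections 2.1 and 3.1]{A2} and \cite[4.8.1, 5.3.2]{HA}.

\begin{Definition}
Put $\KKK_1=\Mod_k$ and $\KKK_{j+1}=\Mod_{\KKK_j}(\PK)$. Put $\AAA_0=A$ and $\AAA_j=\LMod_{\AAA_{j-1}}(\KKK_j)$ for $1\le j\le n+1$. By \cite[4.8.5.16]{HA}, $\AAA_j$ is an augmented $\EE_{n+1-j}$-algebra in $\KKK_{j+1}$. We set $n\!\Mod_A=\AAA_n$ and $n\!\Mod_k=\KKK_n$, and we take Koszul duals in $\PR_{\KKK_n}$.
\end{Definition}

Let $F_j:\AAA_j\to\KKK_j$ be base change, let $G_j$ be restriction, and put $R_j=G_j(\uni)$. Let $j\le n$. By Lemma~\ref{linear} and the monadicity of $G_j$, the left $\AAA_j$-module $\KKK_j$ is $\RMod_{R_j}(\AAA_j)$, and the right $\AAA_j$-module $\KKK_j$ is $\LMod_{R_j}(\AAA_j)$. By \cite[4.8.4.1, 4.8.4.6]{HA}, every left $\AAA_j$-module $\CCC$ in $\PR$ satisfies
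\begin{equation}
\label{psi}
\Psi_j(\CCC):=\Fun_{\AAA_j}(\KKK_j,\CCC)\simeq\LMod_{R_j}(\CCC)\simeq\KKK_j\otimes_{\AAA_j}\CCC.
\end{equation}
So $\Psi_j$ commutes with colimits and with tensoring by objects of $\PR_{\KKK_j}$. Its restriction to $\AAA_{j+1}$ is $F_{j+1}$.

\begin{Lemma}
\label{ambi}
For $2\le j\le n+1$, $G_j$ is also a $\KKK_j$-linear left adjoint of $F_j$. Hence the following are equivalent: $F_j$ is conservative; $F_j$ is comonadic; the image of $G_j$ generates $\AAA_j$ under colimits.
\end{Lemma}

\Proof
The module $R_1=k$ is $\kappa$-compact by the choice of $\kappa$. Suppose that $j\le n$ and that $R_j$ is $\kappa$-compact. For $\CCC\in\AAA_{j+1}$, an object of $\LMod_{R_j}(\CCC)$ is then $\kappa$-compact if and only if its underlying object is. One direction is checked on free modules, and the other follows from the bar resolution.

On modules in $\PR$, restriction along $F_j$ is left adjoint to $\Psi_j$. The counit is the forgetful functor $\LMod_{R_j}(\CCC)\to\CCC$, and the unit is a section of such a forgetful functor. Both preserve $\kappa$-compact objects, so the adjunction restricts to $G_{j+1}\dashv F_{j+1}$. It is $\KKK_{j+1}$-linear by (\ref{psi}). As $F_{j+1}$ preserves colimits, $G_{j+1}$ preserves $\kappa$-compact objects. Thus $R_{j+1}$ is $\kappa$-compact, and the induction continues.
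\QED

\begin{Proposition}
\label{conservative}
For each $1\le j\le n$ the following are equivalent: $A$ is nilpotent; $\Psi_j$ is conservative; $F_{j+1}$ is conservative.
\end{Proposition}

\Proof
Let $A$ be nilpotent. We claim that $\CCC\to\LMod_{R_j}(\CCC)$ is comonadic for every left $\AAA_j$-module $\CCC$. By the comparison theorem, the claim implies that $\Psi_j$ is conservative. This in turn implies that its restriction $F_{j+1}$ is conservative.

For $j=1$, the unit of $\AAA_1$ lies in the thick subcategory generated by the objects $V\otimes_kR_1$. So $R_1\otimes(-)$ detects zero objects and pro-constant towers in $\CCC$, which proves the claim. For $j\ge2$, the functor in question is $F_j\otimes_{\AAA_j}\CCC$. By Lemmas~\ref{linear} and~\ref{ambi} it has the left adjoint $G_j\otimes_{\AAA_j}\CCC$. By induction $F_j$ is conservative, so the image of $G_j$ generates $\AAA_j$. Then the image of $G_j\otimes_{\AAA_j}\CCC$ generates $\CCC$. Hence $F_j\otimes_{\AAA_j}\CCC$ is conservative and preserves limits, and the claim follows.

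Conversely, let $F_{j+1}$ be conservative, and suppose first that $j\ge2$. Consider those $\CCC\in\AAA_{j+1}$ which are generated under colimits by objects of the form $R_j\otimes c$. They are closed under colimits. They include the image of $G_{j+1}$, because $\uni$ is a retract of $F_j(R_j)$. By Lemma~\ref{ambi} they include $\AAA_j$ itself. As $R_j\otimes X\simeq G_jF_jX$, the same lemma shows that $F_j$ is conservative. We may therefore assume that $j=1$.

Now $F_2$ is comonadic, so every $\CCC\in\AAA_2$ is a totalization of modules $G_2(\DDD)$. In such a module the tower $(I^m\otimes c)_m$ has null transition maps, since $F_1(\iota)$ is null. Computing mapping spaces in the totalization, we get
\begin{equation}
\label{vanish}
\lim_mI^m\otimes c=0\qquad\text{for all }\CCC\in\AAA_2\text{ and }c\in\CCC.
\end{equation}

For $X\in\AAA_1$ let $[X,-]$ be right adjoint to $(-)\otimes X$. The formula $X\cdot c=[X,c]$ defines a left action of $\AAA_1$ on $\AAA_1^{op}$ which preserves colimits in each variable. Let $x=\colim_m[I^m,A]$, formed in $\AAA_1$. In $\AAA_1^{op}$ it is the limit of the tower $(I^m\cdot A)_m$. Let $\CCC_0\subset\AAA_1^{op}$ be the closure of $\{A,x\}$ under $\kappa$-small colimits and the action of $\kappa$-compact modules. It is essentially small, and $\Ind_\kappa(\CCC_0)$ is an object of $\AAA_2$. The Yoneda embedding preserves limits, so (\ref{vanish}) gives $x=0$. Thus $\colim_m\pi_0\Map(I^m,A)=\pi_0x=0$. The identity of $A$ vanishes at some finite stage of this colimit, which says that some $\iota_m$ is null.
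\QED

{\it Proof of Theorem~\ref{intro5}.}
Put $\BBB=\D(\AAA_n)$. The functor in (1) is
\[
\Fun_{\AAA_n}(\KKK_n,-):\LMod_{\AAA_n}(\PR_{\KKK_n})\longrightarrow\RMod_{\BBB}(\PR_{\KKK_n}),
\]
with left adjoint $(-)\otimes_\BBB\KKK_n$. By (\ref{psi}), the unit of this adjunction is an equivalence on free $\BBB$-modules, and both functors preserve colimits. So the left adjoint is fully faithful. The adjunction is therefore an equivalence if and only if $\Psi_n$ is conservative, and (1) follows from Proposition~\ref{conservative}.

By Lemma~\ref{linear} and Theorem~\ref{formal}, $\AAA_n$ is reflexive if and only if $F_n$ is comonadic. For $n\ge2$ this is equivalent to the nilpotence of $A$, by Lemma~\ref{ambi} and Proposition~\ref{conservative}.
\QED

\begin{Remark}
For the algebra of Theorem~\ref{example}, each of $\LMod_A$ and $\D(\LMod_A)$ is the centralizer of the other on $\Mod_k$, yet $\Mod_k$ is not a Morita equivalence between them. By Theorems~\ref{intro2} and~\ref{intro5}, this cannot happen in any smaller dimension.
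\end{Remark}

\end{document}
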